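\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\U}{U_q(G_2^{(1)})}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Level one Fock modules of $U_q(G_2^{(1)})$]
{Level one Fock modules of $U_q(G_2^{(1)})$:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Vertex operators, Serre relations, Drinfeld coproduct}
\subjclass{Primary: 17B37}

\begin{abstract}
We give a short proof that four free bosons carry a level one vertex
representation of $\U$. The Serre relations follow from a finiteness
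property, with no symmetric function identity. Jing's original operators
violate the quintic Serre relation, so his theorem is false as stated. We
show that they satisfy this relation after denominators are cleared, and that
they realize the basic module on a subquotient.
\end{abstract}

\maketitle

\section{Introduction}

Vertex operators reduce questions about modules of quantum affine algebras
\cite{Dr} to calculations with free fields. At level one such realizations were
found by Frenkel and Jing \cite{FJ} in the simply laced types and by Bernard
\cite{Br} in type $B_n^{(1)}$. Higher levels of $U_q(\widehat{sl}_2)$ can be
reached through the $q$-Wakimoto modules of Matsuo \cite{M}, or by applying the
Drinfeld coproduct to level one modules \cite{J4,DF}.

For $G_2^{(1)}$, Jing \cite[Theorem 3.1]{J1} combined the Frenkel--Jing current
for the long root with Matsuo's level three current for the short root. The hard
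step is the quintic Serre relation. He reduces it to an identity of rational
functions symmetrized over $S_4$, to be checked by expansion. Other proofs of
that identity are given in \cite{J3,DJ}.

Our aim is a simpler proof, but we must first say that \emph{the theorem of
\cite{J1} is false as stated}, even after its misprints are corrected. Section
\ref{S:fail} gives a counterexample in a few lines. The rational identity is
correct. However, the terms of the Serre relation are expanded in different
regions, so the identity yields the relation only up to delta functions. Ding and
Jing \cite{DJ}, following Enriquez \cite{E}, showed that the corresponding sum of
formal series is indeed a nonzero sum of products of delta functions; see also
\cite{CJKT}. We have not seen the consequence for \cite{J1} recorded.

We prove two results in its place. Theorem \ref{T:main} gives what \cite{J1}
sets out to construct, a level one action on a whole Fock space of four bosons.
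The long root current is unchanged. The short root current has three terms
instead of two, and the lattice has rank four instead of three. Theorem
\ref{T:J} concerns Jing's own operators. They satisfy all relations except the
quintic one, they satisfy that one in the rational sense, and they define the
basic module on a subquotient.

The simplification is that the Serre relations are never computed. Their
constant terms vanish by $U_q(sl_2)$ theory, because the homogeneous components
of the Fock space are finite dimensional. The Heisenberg algebra then gives all
other coefficients. This treats both relations and both signs at once, and the
rational identity of \cite{J1} becomes a corollary.

The ingredients are known. That integrability forces the Serre relations among
Chevalley generators is classical; for quantum groups see
\cite[Appendix B]{KMPY}. The reduction of Drinfeld's relations to special modes is
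studied by Damiani \cite{Da}. Our level three currents are those of Ding and
Feigin \cite{DF}, and we adjoin the long root in the manner of quantum
$Z$-algebras \cite{J1,J2}. Feigin, Hong and Miwa \cite{FHM} built level one
modules of $U_q(\widehat{sp}_4)$ from level two of $U_q(\widehat{sl}_2)$ in a
related way. The classical model for our formulas is the embedding
$G_2\subset D_4$ \cite{BT,GNOS}.

Section 2 fixes the presentation of the algebra, and Section 3 states the two
theorems. They are proved in Sections 4 and 5. Section 4 does not depend on
Section 5.

\section{The algebra $\U$}

Let $\al_1,\al_2$ be the simple roots of $G_2$, with
\[
(\al_1|\al_1)=2,\qquad(\al_1|\al_2)=-1,\qquad(\al_2|\al_2)=2/3 .
\]
The off-diagonal Cartan integers are $A_{12}=-1$ and $A_{21}=-3$. We work over
$\K=\mathbb C(q^{1/6})$ and put $q_1=q$, $q_2=t=q^{1/3}$ and
$[x]=(q^x-q^{-x})/(q-q^{-1})$. A subscript $i$ on a $q$-number or $q$-binomial
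means that $q$ is replaced by $q_i$.

The algebra $\U$ has generators $x^\pm_{i,n}$ ($n\in\Z$), $a_i(n)$ ($n\ne0$),
$K_i^{\pm1}$, $q^{\pm d}$ and a central $\gamma^{\pm1/2}$, where $i=1,2$
\cite{Dr,B}. Put $X_i^\pm(z)=\sum_n x^\pm_{i,n}z^{-n}$,
$\delta(z)=\sum_{n\in\Z}z^n$ and
\begin{align*}
\psi_i(z)&=K_i\exp\Big((q-q^{-1})\sum_{n>0}a_i(n)z^{-n}\Big),\\
\varphi_i(z)&=K_i^{-1}\exp\Big(-(q-q^{-1})\sum_{n>0}a_i(-n)z^{n}\Big).
\end{align*}
The $K_i$ commute with each other, with $q^d$ and with the $a_j(n)$. The other
relations are
\begin{gather}
\begin{gathered}
q^dx^\pm_{i,n}q^{-d}=q^nx^\pm_{i,n},\qquad q^da_i(n)q^{-d}=q^na_i(n),\\
K_ix^\pm_{j,n}K_i^{-1}=q^{\pm(\al_i|\al_j)}x^\pm_{j,n},
\end{gathered}\label{R1}\\
[a_i(n),a_j(l)]=\delta_{n+l,0}\frac{[(\al_i|\al_j)n]}{n}\,
  \frac{\gamma^n-\gamma^{-n}}{q-q^{-1}},\label{R2}\\
[a_i(n),X_j^\pm(z)]=\pm\frac{[(\al_i|\al_j)n]}{n}\gamma^{\mp|n|/2}z^nX_j^\pm(z),
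  \label{R3}\\
(z-q^{\pm(\al_i|\al_j)}w)X_i^\pm(z)X_j^\pm(w)
  =(q^{\pm(\al_i|\al_j)}z-w)X_j^\pm(w)X_i^\pm(z),\label{R4}\\
[X_i^+(z),X_j^-(w)]=\frac{\delta_{ij}}{q_i-q_i^{-1}}
 \Big(\delta\big(\tfrac{\gamma w}{z}\big)\psi_i(\gamma^{1/2}w)
 -\delta\big(\tfrac{w}{\gamma z}\big)\varphi_i(\gamma^{-1/2}w)\Big),\label{R5}
\end{gather}
and, for $i\neq j$ and $N=1-A_{ij}$, the Serre relations
\begin{equation}\label{R6}
\operatorname*{Sym}_{z_1,\dots,z_N}\sum_{s=0}^N(-1)^s\qb Ns_i
X_i^\pm(z_1)\cdots X_i^\pm(z_s)X_j^\pm(w)X_i^\pm(z_{s+1})\cdots X_i^\pm(z_N)=0 .
\end{equation}
Here $\operatorname{Sym}$ is the sum over all permutations. Level one means
$\gamma^{1/2}=q^{1/2}$. For $n\neq0$ we have
\begin{equation}\label{det}
\det\big([(\al_i|\al_j)n]\big)=[2n][2n/3]-[n]^2\neq0,
\end{equation}
since the value at $q^{1/6}=1$ is $n^2/3$.

Let $\A$ be the algebra defined by $\gamma^{\pm1/2}$, $q^{\pm d}$ and the
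generators and relations of index $2$. It is $U_t(\widehat{sl}_2)$, and
$\gamma=q=t^3$ is its level three. We call an $\A$-module $M$ \emph{restricted} if
\begin{itemize}
\item $\gamma^{1/2}$ is a scalar, and $K_2=t^k$, $q^d=q^{-\deg}$ for
diagonalizable operators $k$ and $\deg$ with integer eigenvalues;
\item each $v\in M$ satisfies $X_2^\pm(z)v\in M((z))$, and is killed by all
monomials in the $a_2(n)$, $n>0$, with a sufficiently large sum of indices.
\end{itemize}

\section{Two Fock spaces}

All bosons with positive index kill the lattice vectors, and a boson of index $-n$
raises the degree by $n$. Normal ordering puts creation operators and lattice
shifts to the left of annihilation operators and zero modes. Given bosons $u(n)$,
a shift $e$, a zero mode $\partial$ and $s\in\{1,1/3\}$, write
\begin{multline*}
\Gamma^\pm_s(u,e,\partial;z)=
\exp\Big(\pm\sum_{n>0}\frac{u(-n)}{[sn]}q^{\mp sn/2}z^n\Big)\\
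\times\exp\Big(\mp\sum_{n>0}\frac{u(n)}{[sn]}q^{\mp sn/2}z^{-n}\Big)
e^{\pm1}z^{1\pm\partial}.
\end{multline*}

\subsection{The space $\F$}
Take four mutually commuting bosons $u_1,u_2,u_3,h$, whose nonzero commutators are
\[
[u_j(n),u_j(-n)]=\frac{[2n/3][n/3]}{n},\qquad
[h(n),h(-n)]=\frac{[n]}n\Big([2n]-\frac{[n]^2}{[2n/3]}\Big).
\]
Let
\[
\F=\K[u_j(-n),h(-n):n>0]\otimes\bigoplus_{(k_1,k_2,k_3,m)\in\Z^4}
\K\,|k_1,k_2,k_3,m\rangle .
\]
The letters $k_j$, $m$ and $k=k_1+k_2+k_3$ also denote the corresponding diagonal
operators. The shift $e_j$ raises $k_j$ by $2$, and $e^{\al_1}$ raises $m$ by $1$.
The grading is fixed by
\begin{equation}\label{deg}
\deg|k_1,k_2,k_3,m\rangle=\sum_j\lfloor k_j^2/4\rfloor+m^2-m\lfloor k/2\rfloor .
\end{equation}
For $n\ne0$ put $a_2(n)=t^{-|n|}u_1(n)+u_2(n)+t^{|n|}u_3(n)$, and define
\begin{gather}
a_1(n)=h(n)-\frac{[n]}{[2n/3]}a_2(n),\quad
a_1(0)=2m-\lfloor k/2\rfloor,\quad a_2(0)=\frac k3-m,\label{a1}\\
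X_1^\pm(z)=\Gamma_1^\pm(a_1,e^{\al_1},a_1(0);z),\quad
K_i=q^{a_i(0)},\quad \gamma^{1/2}=q^{1/2},\quad q^d=q^{-\deg}.\label{X1}
\end{gather}
Finally let $G_j^\pm(z)=\Gamma^\pm_{1/3}(u_j,e_j,k_j;z)$. Let $\Psi_j(z)$ and
$\Phi_j(z)$ be given by the formulas for $\psi_2(z)$ and $\varphi_2(z)$, with
$u_j(n)$ and $t^{k_j}$ in place of $a_2(n)$ and $K_2$.

\begin{theorem}\label{T:main}
The operators $a_i(n)$, the operators \eqref{X1} and
\begin{align*}
X_2^+(z)&=(-z)^{-m}\big(G_1^+(z)+\Phi_1(t^{1/2}z)G_2^+(tz)
   +\Phi_1(t^{1/2}z)\Phi_2(t^{3/2}z)G_3^+(t^2z)\big),\\
X_2^-(z)&=(-z)^{m}\big(G_3^-(z)+G_2^-(tz)\Psi_3(t^{1/2}z)
   +G_1^-(t^2z)\Psi_2(t^{3/2}z)\Psi_3(t^{1/2}z)\big)
\end{align*}
make $\F$ a $\U$-module of level one. Both irreducible integrable highest weight
modules of level one, $V(\Lambda_0)$ and $V(\Lambda_2)$, are subquotients of $\F$.
\end{theorem}

\subsection{Jing's space $\F_J$}
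Now let $a_1,a_2$ be bosons satisfying \eqref{R2} with $\gamma=q$. Let $b,c$ be
bosons commuting with them and with each other, with
\[
[b(n),b(-n)]=-\frac{[2n/3][n]}n,\qquad[c(n),c(-n)]=\frac{[2n/3][5n/3]}n .
\]
Take invertible symbols $e^{\al_1},e^{\al_2},e^\beta$, where the first two
anticommute and $e^\beta$ commutes with both. Set
\[
\F_J=\K[a_i(-n),b(-n),c(-n):n>0]\otimes
\bigoplus_{\substack{m,r,l\in\Z\\ r\equiv l\ (\mathrm{mod}\ 3)}}
\K\,e^{m\al_1}e^{r\al_2}e^{l\beta}.
\]
On the displayed lattice vector $a_1(0)=2m-r$, $a_2(0)=2r/3-m$, $b(0)=-2l/3$ and
$\deg=m^2-mr+(r^2-l^2)/3$. For $\ep=\pm1$ let
\begin{align*}
Y^\pm(z)&=z^{-1}\,\Gamma_1^\pm\big(a_2+b,\;e^{\al_2}e^\beta,\;a_2(0)+b(0);z\big),\\
U_\ep(z)&=\exp\Big(-\ep(q-q^{-1})\sum_{n>0}\frac{[n/3]}{[2n/3]}b(\ep n)z^{-\ep n}\Big)
   q^{-\ep b(0)/2},\\
W_\ep(z)&=\exp\Big(-\ep(q-q^{-1})\sum_{n>0}\frac{[n/3]}{[2n/3]}c(\ep n)z^{-\ep n}\Big).
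\end{align*}
Jing's operators are the $a_i(n)$, the operators \eqref{X1} and
\begin{equation}\label{XJ}
X_2^\pm(z)=\pm\frac{X^\pm_{2,+}(z)-X^\pm_{2,-}(z)}{t-t^{-1}},\quad
X^\pm_{2,\ep}(z)=\no{Y^\pm(z)U_\ep(q^{\mp5\ep/6}z)W_\ep(q^{\mp\ep/2}z)^{\pm1}}.
\end{equation}

We have corrected misprints in the arXiv text of \cite{J1}. (Read literally, it
gives $X_1^-$ the weight $+\al_1$, against \eqref{R1}.) The form of $X_1^\pm$ and
$Y^\pm$, and the factor $q-q^{-1}$ in $\psi_i,\varphi_i,U_\ep,W_\ep$, follow
Jing's restatement in \cite{J2}. The summands in \eqref{XJ} are those of
\cite[\S4]{J1}. Our $X_1^\pm(z)$ has an extra factor $z$, which \eqref{R5} requires
and which does not affect \eqref{R6}. We also discard the sectors
$r\not\equiv l \pmod 3$, on which \eqref{XJ} has nonintegral powers of $z$ and so
defines no operators $x^\pm_{2,n}$.

\begin{theorem}\label{T:J}
Consider Jing's operators on $\F_J$.
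\begin{enumerate}
\item[(i)] Relation \eqref{R6} fails for $(i,j)=(2,1)$. Hence they do not make
$\F_J$ a $\U$-module.
\item[(ii)] All other defining relations hold. Relation \eqref{R6} for
$(i,j)=(2,1)$ holds after multiplication by
\[
D=\prod_{1\le r<s\le4}(z_s-t^{\pm2}z_r)\prod_{r=1}^4(z_r-q^{\mp1}w).
\]
\item[(iii)] There are invariant subspaces $\mathcal N\subset\mathcal M\subset\F_J$,
with the vacuum in $\mathcal M\setminus\mathcal N$, such that
$\mathcal M/\mathcal N$ is a $\U$-module isomorphic to $V(\Lambda_0)$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{T:main}}

\subsection{The relations of rank one}
The first two lemmas are known. We include the verifications to fix
normalizations.

\begin{lemma}[\cite{FJ}]\label{L:FJ}
Let $q_i=p=q^s$. Suppose that $[u(n),u(l)]=\delta_{n+l,0}[2sn][sn]/n$ and
$[\partial,e]=2e$, and that $e,\partial$ commute with the $u(n)$. Suppose also
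that $\partial$ is diagonalizable with integer eigenvalues, and that each vector is
killed by all monomials in the $u(n)$, $n>0$, with a large sum of indices. Then
$a_i(n)=u(n)$, $K_i=p^\partial$, $\gamma^{1/2}=p^{1/2}$ and
$X_i^\pm(z)=\Gamma_s^\pm(u,e,\partial;z)$ satisfy \eqref{R2}--\eqref{R5} for $j=i$.
\end{lemma}

\begin{proof}
Relations \eqref{R2} and \eqref{R3} are immediate. As $[2sn]/[sn]=p^n+p^{-n}$,
\begin{align*}
X_i^\pm(z)X_i^\pm(w)&=(z-w)(z-p^{\mp2}w)\no{X_i^\pm(z)X_i^\pm(w)},\\
X_i^\pm(z)X_i^\mp(w)&=(z-pw)^{-1}(z-p^{-1}w)^{-1}\no{X_i^\pm(z)X_i^\mp(w)},
\end{align*}
expanded in $w/z$. The first line gives \eqref{R4}. The two expansions of
$zw/((z-pw)(z-p^{-1}w))$ differ by $(\delta(pw/z)-\delta(w/pz))/(p-p^{-1})$.
Moreover $(zw)^{-1}\no{X_i^+(z)X_i^-(w)}$ equals $\psi_i(p^{1/2}w)$ at $z=pw$ and
$\varphi_i(p^{-1/2}w)$ at $z=p^{-1}w$. This gives \eqref{R5}.
\end{proof}

In the next lemma we omit the index $2$.

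\begin{lemma}[Drinfeld's coproduct, see {\cite[\S2]{DF}}]\label{L:co}
Let $M_1,M_2$ be restricted $\A$-modules on which $\gamma$ acts by
$\gamma_1,\gamma_2$. Then $M_1\otimes M_2$ is a restricted $\A$-module, where
$\gamma^{1/2}$, $K$ and $q^d$ act on both factors, $a(n)$ acts by
$\gamma_2^{-|n|/2}a(n)\otimes1+\gamma_1^{|n|/2}\,1\otimes a(n)$, and $X^+,X^-$ act
by $A+A'$, $B+B'$ with
\begin{align*}
A(z)&=X^+(z)\otimes1,& A'(z)&=\varphi(\gamma_1^{1/2}z)\otimes X^+(\gamma_1z),\\
B(z)&=1\otimes X^-(z),& B'(z)&=X^-(\gamma_2z)\otimes\psi(\gamma_2^{1/2}z).
\end{align*}
\end{lemma}

\begin{proof}
The four series send vectors to Laurent series in $z$, and \eqref{R1}, \eqref{R2}
are immediate. Each of the four satisfies \eqref{R3} by the Leibniz rule, since on
$M_j$ and for $n>0$
\[
[a(n),\varphi(z)]=\kappa z^n\varphi(z),\quad
[a(-n),\psi(z)]=\kappa z^{-n}\psi(z),\quad
\kappa=-\tfrac{[2n/3]}n(\gamma_j^n-\gamma_j^{-n}).
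\]
Let $g(y)=(t^2-y)/(1-t^2y)\in\K[[y]]$. Exponentiating \eqref{R3} on $M_j$ gives
\begin{align*}
\psi(z)X^\pm(w)&=g(\gamma_j^{\mp1/2}w/z)^{\pm1}X^\pm(w)\psi(z),\\
\varphi(z)X^\pm(w)&=g(\gamma_j^{\mp1/2}z/w)^{\mp1}X^\pm(w)\varphi(z).
\end{align*}
So $A'(z)A(w)=g(z/w)^{-1}A(w)A'(z)$ and $B'(z)B(w)=g(w/z)^{-1}B(w)B'(z)$. These
give the mixed terms of \eqref{R4}, and the other terms are inherited from
$M_1,M_2$.

Clearly $[A(z),B(w)]=0$. Also $[A'(z),B'(w)]=0$, because moving $\varphi$ and
$\psi$ to the right produces $g(\gamma_1z/\gamma_2w)$ in either order. Finally,
with $\gamma=\gamma_1\gamma_2$ and
$C=\delta(\gamma_2w/\gamma_1z)\,\varphi(\gamma_1^{1/2}z)\otimes\psi(\gamma_2^{1/2}w)$,
we have on $M_1\otimes M_2$
\begin{align*}
(t-t^{-1})[A(z),B'(w)]&=\delta(\gamma w/z)\psi(\gamma^{1/2}w)-C,\\
(t-t^{-1})[A'(z),B(w)]&=C-\delta(w/\gamma z)\varphi(\gamma^{-1/2}w).
\end{align*}
The sum is \eqref{R5}.
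\end{proof}

\subsection{Adjoining the long root}
Let $M$ be a restricted $\A$-module with $\gamma^{1/2}=q^{1/2}$ and currents
$X^\pm(z)$. Put
\[
\widetilde M=M\otimes\K[h(-n):n>0]\otimes\bigoplus_{m\in\Z}\K e^{m\al_1},
\]
with $\deg(v\otimes f\otimes e^{m\al_1})=\deg v+\deg f+m^2-m\lfloor k/2\rfloor$.
The operators $k$ and $a_2(n)$, $n\neq0$, act through $M$. Define the remaining
operators by \eqref{a1}, \eqref{X1} and $X_2^\pm(z)=(-z)^{\mp m}X^\pm(z)$. This
construction takes subquotients of $M$ to subquotients of $\widetilde M$.

\begin{lemma}\label{L:long}
All defining relations other than \eqref{R6} hold on $\widetilde M$.
\end{lemma}

\begin{proof}
Under $m\mapsto m\pm1$ the number $m^2-m\lfloor k/2\rfloor$ changes by
$1\pm a_1(0)$, and under $k\mapsto k\pm2$ it changes by $\mp m$. This gives the
relations involving $q^d$. The relations involving the $K_i$, together with
\eqref{R2} and \eqref{R3}, are read off from \eqref{a1} and \eqref{X1}.

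For $i=j=1$, relations \eqref{R4} and \eqref{R5} are Lemma \ref{L:FJ}. For $i=j=2$
they come from $M$: the extra factor $(w/z)^m$ in \eqref{R5} equals $q^{\mp m}$ at
$z=q^{\pm1}w$, and turns $t^{\pm k}$ into $q^{\pm a_2(0)}$.

For $i\ne j$ take signs $\sigma,\tau$ and put $\xi=q^{-(\sigma+\tau)/2}$. Write
$X_1^\sigma(z)=E_-(z)E_+(z)$, where $E_-$ consists of the creation part and
$e^{\sigma\al_1}$. By \eqref{R3} and the factor $(-w)^{-\tau m}$ in $X_2^\tau(w)$,
\begin{align*}
E_+(z)X_2^\tau(w)&=(z-\xi w)^{-\sigma\tau}X_2^\tau(w)E_+(z),\\
X_2^\tau(w)E_-(z)&=(\xi z-w)^{-\sigma\tau}E_-(z)X_2^\tau(w),
\end{align*}
expanded in $w/z$ and $z/w$ respectively. Let $P=E_-(z)X_2^\tau(w)E_+(z)$. If
$\sigma=\tau$, both sides of \eqref{R4} for $(i,j)=(1,2)$ equal $P$, and the case
$(2,1)$ is the same identity. If $\sigma=-\tau$, both products of $X_1^\sigma(z)$
and $X_2^\tau(w)$ equal $(z-w)P$, which gives \eqref{R5}.
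\end{proof}

\subsection{The Serre relations}

\begin{lemma}\label{L:Serre}
Let $i\neq j$, and suppose that all defining relations other than \eqref{R6} hold
on a space $\mathcal V$. Assume that $K_i$ is diagonalizable with eigenvalues in
$q_i^{\Z}$, and that $\mathcal V$ is a sum of finite dimensional subspaces stable
under $x_{i,0}^+$, $x_{i,0}^-$ and $K_i$. Then \eqref{R6} holds for $(i,j)$, with
both signs.
\end{lemma}

\begin{proof}
Fix the sign. For a Laurent polynomial $f(z_1,\dots,z_N,w)$, let $S(f)$ be the
constant term of $f$ times the unsymmetrized sum in \eqref{R6}. We must show that
$S(f)=0$ whenever $f$ is symmetric in $z_1,\dots,z_N$.

\emph{The case $f=1$.} The operators $E=x^\pm_{i,0}$, $F=x^\mp_{i,0}$,
$K=K_i^{\pm1}$ satisfy the relations of $U_{q_i}(sl_2)$. We use its adjoint action
on $\operatorname{End}\mathcal V$ \cite[4.18]{Ja}:
\[
(\ad E)T=ET-KTK^{-1}E,\quad(\ad F)T=[F,T]K,\quad(\ad K)T=KTK^{-1}.
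\]
Say that a vector has weight $n$ if $K$ acts on it by $q_i^n$. The operator
$T=x^\pm_{j,0}$ has weight $1-N$ and is killed by $\ad F$. Hence
\[
(\ad F)(\ad E)^sT=[s]_i[N-s]_i(\ad E)^{s-1}T\qquad(s\geq1).
\]
By the $q$-binomial theorem, $S(1)=(-1)^N(\ad E)^NT$. So $S(1)$ commutes with $F$
and raises weights by $N+1$.

The space $\mathcal V$ is a direct sum of finite dimensional simple
$U_{q_i}(sl_2)$-modules \cite[Chapter 2]{Ja}. Let $v$ be a highest vector of one of
them, of weight $l\ge0$. Then
\[
F^{l+1}S(1)v=S(1)F^{l+1}v=0 .
\]
But $S(1)v$ has weight $l+N+1$, and $F^{l+1}$ is injective on each weight space of
weight at least $l+1$. So $S(1)v=0$, and $S(1)$ kills every $F^sv$. These vectors
span $\mathcal V$, whence $S(1)=0$.

\emph{The general case.} Let $p_n=z_1^n+\dots+z_N^n$ for $n\neq0$. By \eqref{R3},
for $r=1,2$,
\[
[a_r(n),S(f)]=\pm\frac{\gamma^{\mp|n|/2}}n
\Big([(\al_r|\al_i)n]\,S(p_nf)+[(\al_r|\al_j)n]\,S(w^nf)\Big).
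\]
In view of \eqref{det}, $S(f)=0$ implies $S(p_nf)=S(w^nf)=0$. Thus $S$ vanishes on
the algebra generated by the $p_n$ and $w^n$, $n\ne0$. By Newton's formulas this
algebra contains the elementary symmetric functions and $(z_1\cdots z_N)^{-1}$, so
it contains every symmetric $f$.
\end{proof}

\subsection{End of the proof}\label{S:end}
By Lemma \ref{L:FJ}, each $G_j^\pm(z)$ defines a copy of a restricted $\A$-module
$V$ with $\gamma=t$, in which $|k_j\rangle$ has degree $\lfloor k_j^2/4\rfloor$. By
Lemma \ref{L:co}, $M=(V\otimes V)\otimes V$ is a restricted $\A$-module with
$\gamma=q$. Writing out the coproduct shows that $\widetilde M$ is $\F$ with the
operators of Theorem \ref{T:main}. So Lemma \ref{L:long} gives all relations except
\eqref{R6}.

The degree \eqref{deg} differs by at most $|m|/2+3/4$ from the positive definite
form
\[
Q=\tfrac14\Big(m^2+\sum_j(k_j-m)^2\Big).
\]
Hence the homogeneous components of $\F$ are finite dimensional. They are stable
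under $x^\pm_{i,0}$ and $K_i$, so Lemma \ref{L:Serre} gives \eqref{R6}. Thus $\F$ is
a $\U$-module of level one.

The action preserves the parities of the $k_j$. If all are even, \eqref{deg} equals
$Q\ge0$. If only $k_1$ is odd, it equals $Q+m/2-1/4\ge-1/2$, so it is again a
nonnegative integer. Therefore $|0,0,0,0\rangle$ and $|1,0,0,0\rangle$, which have
degree zero, are killed by the raising Chevalley generator of the affine node, as
it lowers the degree. They are killed by $x^+_{1,0}$ and $x^+_{2,0}$, because
$X_i^+(z)$ sends them into $z\F[[z]]$. So they are highest weight vectors, and their
weights are $\Lambda_0$ and $\Lambda_2$. \qed

\section{Proof of Theorem \ref{T:J}}

\subsection{The counterexample}\label{S:fail}
Let $v_r=e^{r\al_2}e^{r\beta}\in\F_J$. On $v_r$ we have $a_2(0)+b(0)=0$,
$q^{-\ep b(0)/2}=t^{\ep r}$ and $a_1(0)=-r$. Hence
\begin{equation}\label{vr}
X_2^+(z)v_r=[r]_2\,v_{r+1}+O(z),\qquad
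X_1^+(w)v_r=w^{1-r}\big(e^{\al_1}v_r+O(w)\big).
\end{equation}
So $x_{2,0}^+v_r=[r]_2v_{r+1}$, while $x^+_{1,4}$ kills $v_1,\dots,v_4$ and sends
$v_5$ to $e^{\al_1}v_5$. Only the term $s=0$ survives in
\[
\sum_{s=0}^4(-1)^s\qb4s_2(x^+_{2,0})^s\,x^+_{1,4}\,(x^+_{2,0})^{4-s}\,v_1
=[2]_2[3]_2[4]_2\;e^{\al_1}v_5\neq0 .
\]
The operator on the left is $1/24$ times the coefficient of
$z_1^0\cdots z_4^0w^{-4}$ in \eqref{R6}. This proves (i). The calculation uses only
the lattice parts of the currents, so no change in the coefficients of the
oscillators can remove the failure.

\subsection{The relations that hold}
Let $M_J\subset\F_J$ be spanned by the monomials in $a_2(-n)$, $b(-n)$, $c(-n)$
times the lattice vectors with $m=0$. We check that \eqref{XJ} makes $M_J$ a
restricted $\A$-module, a result due to Matsuo \cite{M}. Only \eqref{R4} and
\eqref{R5} are not immediate.

Put $x=w/z$ and $\rho(y)=(1-t^{-1}y)/(1-ty)$. Two factors $Y$ have trivial
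contraction. So the contraction of $X^\sigma_{2,\ep}(z)X^\tau_{2,\eta}(w)$ is the
product of the following factors:
\begin{itemize}
\item $t^{\ep\tau}$, from the zero modes;
\item $\rho(t^{(5\sigma-3\tau)/2}x)^\tau$ if $\ep=+$, from $U_+Y$;
\item $\rho(t^{(5\tau-3\sigma)/2}x)^\sigma$ if $\eta=-$, from $YU_-$;
\item $\exp\sum_{n>0}\lambda_nx^n/n$ if $(\ep,\eta)=(+,-)$, from $U_+U_-$ and $W_+W_-$.
\end{itemize}
Here, with $\theta=t^n$,
\[
\lambda_n=\frac{\theta-\theta^{-1}}{\theta+\theta^{-1}}
\Big(\theta^{5(\sigma+\tau)/2}(\theta^3-\theta^{-3})
-\sigma\tau\,\theta^{3(\sigma+\tau)/2}(\theta^5-\theta^{-5})\Big).
\]
This is $2-\theta^2-\theta^{-2}$ for $\sigma=\tau$, and
$\theta^5+\theta^{-5}-\theta^3-\theta^{-3}$ for $\sigma=-\tau$. Multiplying the
factors gives
\begin{align*}
X^\sigma_{2,\ep}(z)X^\sigma_{2,\eta}(w)
 &=\frac{t^{\sigma\ep}z-t^{\sigma\eta}w}{z-t^{2\sigma}w}
   \no{X^\sigma_{2,\ep}(z)X^\sigma_{2,\eta}(w)},\\
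X^\sigma_{2,\ep}(z)X^{-\sigma}_{2,-\ep}(w)
 &=t^{-\sigma\ep}\no{X^\sigma_{2,\ep}(z)X^{-\sigma}_{2,-\ep}(w)},\\
X^\sigma_{2,\ep}(z)X^{-\sigma}_{2,\ep}(w)
 &=t^{-\sigma\ep}\frac{z-t^{5\sigma\ep}w}{z-t^{3\sigma\ep}w}
   \no{X^\sigma_{2,\ep}(z)X^{-\sigma}_{2,\ep}(w)}.
\end{align*}
The numerator in the first line is antisymmetric under
$(z,\ep)\leftrightarrow(w,\eta)$, which gives \eqref{R4}. The second line gives
$[X^+_{2,\ep}(z),X^-_{2,-\ep}(w)]=0$, and the third gives
\[
[X^+_{2,\ep}(z),X^-_{2,\ep}(w)]
=-\ep(t-t^{-1})\,\delta(q^\ep w/z)\no{X^+_{2,\ep}(q^\ep w)X^-_{2,\ep}(w)}.
\]
In the last product the two factors $W$ cancel. The two factors $U$ cancel the
$b$-part of $\no{Y^+Y^-}$, because $(t^n+t^{-n})[n/3]=[2n/3]$. What remains is
$\psi_2(q^{1/2}w)$ for $\ep=+$ and $\varphi_2(q^{-1/2}w)$ for $\ep=-$. This is
\eqref{R5}.

Setting $h(n)=a_1(n)+\frac{[n]}{[2n/3]}a_2(n)$ and $k=2r$ identifies $\F_J$ with
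$\widetilde{M_J}$. The factor $(-z)^{\mp m}$ arises when
$e^{\pm\al_2}z^{\pm a_2(0)}$ passes $e^{m\al_1}$. So Lemma \ref{L:long} applies. The
subspaces of $\F_J$ with fixed $r$, $l$ and degree are finite dimensional and stable
under $x^\pm_{1,0}$ and $K_1$. So Lemma \ref{L:Serre} gives \eqref{R6} for
$(i,j)=(1,2)$.

Let $\Sigma$ be the left side of \eqref{R6} for $(i,j)=(2,1)$, and let
$\Pi=X_1^\pm(w)X_2^\pm(z_1)\cdots X_2^\pm(z_4)$. Each term of $\Sigma$ can be sorted
into the order of $\Pi$ by adjacent transpositions, exchanging each pair at most
once. The polynomial $D$ contains the factor that \eqref{R4} needs for each pair.
Hence $D\Sigma=R\,\Pi$ wherever \eqref{R4} holds, for a polynomial $R$ independent of
the representation.

To find $R$, use the module $\F$ of Theorem \ref{T:main}, where $\Sigma=0$. In
$\Pi|0,0,0,0\rangle$ take the coefficient of $|8,0,0,1\rangle$ for the upper sign,
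and of $|0,0,-8,-1\rangle$ for the lower sign. Only the summand $G_1^+$, respectively
$G_3^-$, of $X_2^\pm$ contributes. The coefficient is therefore a monomial times a
product of contractions, a nonzero element of the field
$\K((w))((z_1))\cdots((z_4))$. So $R=0$; this is the rational identity of \cite{J1}.
Thus $D\Sigma=0$ on $\F_J$, and (ii) is proved.

\subsection{The subquotient}
The raising Chevalley generators of $\A$ are $x^+_{2,0}$ and $x^-_{2,1}$, up to
invertible Cartan factors \cite{B}. Both kill the vacuum of $M_J$: the first by
\eqref{vr}, the second because $X_2^-(z)v_0$ has no negative powers. Both also kill
the vacuum of $V^{\otimes3}$. The two vacua have the same weight, so the highest
weight $\A$-modules they generate have the same irreducible quotient $L$.

Write $L=M'/M''$ with $M'=\A v_0\subset M_J$, and put $\mathcal M=\widetilde{M'}$
and $\mathcal N=\widetilde{M''}$. Then $\mathcal M/\mathcal N=\widetilde L$ is also a
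subquotient of $\F=\widetilde{V^{\otimes3}}$. By Theorem \ref{T:main} it is a
$\U$-module, and by Section \ref{S:end} its vacuum is a highest weight vector of
weight $\Lambda_0$.

It remains to see that $\widetilde L$ is irreducible. A nonzero submodule is graded
by $m$, since $k$ is even on $L$ and so the eigenvalues of $K_1,K_2$ determine $m$.
It is stable under the $h(n)$, and $[h(n),h(-n)]\ne0$ by \eqref{det}. It is stable
under $e^{\pm\al_1}$, as one sees by multiplying $X_1^\pm(z)$ on the left and right
by the inverses of its two exponentials. Hence it contains a nonzero vector of
$L\otimes1\otimes1$, then all of $L\otimes1\otimes1$, and then all of
$\widetilde L$. This proves (iii). \qed

\end{document}
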